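\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,latexsym,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{lem}[te]{Lemma}
\newtheorem{cla}[te]{Claim}
\newtheorem{rem}[te]{Remark}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill $\Box$ \par \vspace*{2mm}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Age}{Age}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\M}{\mathbb M}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\mon}{\mathfrak C}
\newcommand{\clo}{\trianglelefteq}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large \bf STABLE AND UNSTABLE ULTRAHOMOGENEOUS\\[1mm]
STRUCTURES WITH THE SAME POSET OF COPIES}
\end{center}
\begin{center}
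Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Let $\PP(\X)$ denote the poset of copies of a relational structure $\X$ inside itself.
We construct a stable, $\omega$-categorical, ultrahomogeneous structure $\X$ such that
each countable ultrahomogeneous structure with strong amalgamation is isomorphic to a reduct of
an ultrahomogeneous expansion $\Y$ of $\X$ satisfying $\PP(\Y)=\PP(\X)$.
Even for $\omega$-categorical structures, the poset of copies thus determines none of the following:
stability, simplicity, the independence property, the strict order property.
In addition, $\PP(\X)$ projects onto the poset of copies of each countable ultrahomogeneous
structure, and each closed oligomorphic group is a quotient of a cocompact closed subgroup of $\Aut\X$.

\noindent
{\sl 2020 Mathematics Subject Classification}: 03C15, 03C35, 03C45, 06A06, 20B27.\\
{\sl Keywords}: ultrahomogeneous structure, poset of copies, stability,
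Hrushovski construction, oligomorphic group.
\end{abstract}

\section{Introduction}\label{S1}
How much of a relational structure $\X$ can be recovered from the poset
$\langle\PP(\X),\subset\rangle$, where $\PP(\X)$ is the set of domains of the
substructures of $\X$ isomorphic to $\X$? This question has been approached through forcing
\cite{KT}, through the similarity relations which $\PP(\X)$ induces between structures \cite{Ksim},
and through permutation groups \cite{LPSW}. For $\omega$-categorical ultrahomogeneous
structures the copies are exactly the elementary substructures, so one may expect the poset to
reflect the model theory of the structure.

The results on maximal chains support this expectation. Extending \cite{KQ},
Kurili\'c and Kuzeljevi\'c described the maximal chains in $\PP(\X)\cup\{\emptyset\}$ for all countable
ultrahomogeneous partial orders \cite{KK1} and graphs \cite{KK2}.
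In both lists, the structures having a maximal chain isomorphic to the real interval $[0,1]$
turn out to be precisely the unstable ones. Our main theorem shows that, in general,
no invariant of $\PP(\X)$ can detect stability, or any of the usual weaker forms of tameness.
(Languages are relational and at most countable, and ``countable structure" means ``countably infinite structure".)

\begin{te}\rm\label{T1}
There is a countable ultrahomogeneous structure $\X$, which is $\omega$-categorical and stable
and has the following property. For each countable ultrahomogeneous structure $\W$ with
strong amalgamation there is an ultrahomogeneous expansion $\Y$ of $\X$ such that

(a) $\PP(\Y)=\PP(\X)$;

(b) $\W$ is isomorphic to a reduct of $\Y$;

(c) If $\W$ is $\omega$-categorical, then so is $\Y$, and $\Y$ is stable (resp.\ simple, NIP)
iff $\W$ is stable (resp.\ simple, NIP).
\end{te}
Let us take for $\W$ the rational line, the Rado graph and the random poset. Then one and the same family of sets is
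the family of elementary substructures of four $\omega$-categorical structures: a stable one, an unstable NIP one,
an unstable simple one, and one having both the independence property and the strict order property.
In particular, the domain of the stable structure $\X$ carries a linear order whose restriction to
{\it every} copy of $\X$ is isomorphic to $\mathbb Q$.
The same structure has two further universality properties.

\begin{te}\rm\label{T2}
For each countable ultrahomogeneous structure $\V$ we have

(a) There is a projection $\Pi:\PP(\X)\to\PP(\V)$, that is, an order-preserving surjection such that
each copy of $\V$ contained in $\Pi(N)$ is equal to $\Pi(N')$, for some copy $N'\subset N$;

(b) If $\V$ is $\omega$-categorical, then the topological group $\Aut\V$ is a quotient of a closed subgroup
$H$ of $\Aut\X$ such that the space $(\Aut\X)/H$ is compact.
\end{te}
The structure $\X$ is obtained by the method which Hrushovski \cite{Hru} invented for his stable
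$\omega$-categorical pseudoplane (see \cite{Wag,BBHS}), with infinitely many weighted relations, as in Herwig \cite{Her}.
The material of Section \ref{S2} is essentially known, and we prove it in the form which we need.
Expansions of Hrushovski's structures by orientations were studied by Evans \cite{Ev} and by Evans,
Hubi\v cka and Ne\v set\v ril \cite{EHN}. From \cite{EHN} we take the framework of expansions which extend from
closed subsets, and of the compact space of such expansions. The minimal flows of orientations considered there have only meagre orbits,
while our flows consist of a single orbit. A phenomenon similar in spirit to Theorem \ref{T2}(b), concerning subgroups of finite index
in an $\omega$-stable group, was found by Halevi and Shelah \cite{HS}.

The new ingredient is a substitute for Skolem functions which is compatible with stability and $\omega$-categoricity.
In Section \ref{S3} we introduce, for each extension problem, relations which tie together a large number of its solutions.
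The expansion is required to make one of these solutions a witness for a prescribed extension axiom of $\Y$,
but $\X$ does not say which one. The heart of the proof is Claim \ref{C1} in Section \ref{S4},
which shows that all these requirements can be met at the same time.
Theorem \ref{T1} is the conjunction of Theorems \ref{T4} and \ref{T5}, and Theorem \ref{T2} is proved in Section \ref{S6}.

We close the introduction with some terminology and two standard facts. An ultrahomogeneous structure $\W$ has {\it strong amalgamation}
iff any $B,C\in\Age\W$ which agree on the (possibly empty) set $B\cap C$ are substructures of a member of $\Age\W$ with domain $B\cup C$.
A {\it canonical expansion} of a countable structure $\M$ is an expansion by countably many
$\Aut\M$-invariant relations, among which are all orbits of $\Aut\M$ on finite tuples.

\begin{fac}\rm\label{F1}
(\cite{Cam,LPSW}) A canonical expansion of $\M$ is ultrahomogeneous, and its self-embeddings are the maps which agree with
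an automorphism of $\M$ on each finite set. If $\M$ is $\omega$-categorical, then the added relations are definable in $\M$.
\end{fac}

\begin{fac}\rm\label{F2}
(\cite{TZ,Sim}) A countable complete theory is

(a) stable iff over each set of size $\leq 2^\omega$ there are at most $2^\omega$ types of finite (equivalently, of countable) tuples;

(b) simple iff for each finite (equivalently, countable) tuple $b$ and each set $C$ the type $\tp(b/C)$ does not divide over some at most countable
$C_0\subset C$. This means that for each $C_0$-indiscernible sequence $\langle C^i:i\in\omega\rangle$ starting with an enumeration of $C$
there is $b'$ such that $\tp(b'C^i)=\tp(bC^0)$, for all $i$;

(c) NIP iff for each indiscernible sequence of finite tuples $\langle a_i:i<\omega_1\rangle$ and each finite tuple $b$
the type $\tp(a_ib)$ is eventually constant.

\noindent These properties are preserved by taking reducts and by adding imaginaries.
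\end{fac}

\section{Copies of generic structures}\label{S2}
Let $q_0=2$, $q_{n+1}=2^{q_n+2}q_n$, $\theta_n=1-\sum_{i\leq n}1/q_i$ and $\theta=\lim\theta_n$.
Then $0<\theta<\theta_{n+1}<\theta_n<1$, the number $q_n\theta_n$ is an integer and $\theta_n-\theta\leq 2/q_{n+1}$. Hence
\begin{equation}\label{E1}\textstyle
0<k(\theta_n-\theta)\leq\frac1{2q_n},\quad\mbox{for }1\leq k\leq 2^{q_n}.
\end{equation}
Let $g(k)$ be the least of the fractional parts of the numbers $\theta,2\theta,\dots,k\theta$. Since $k\theta_n$ is a multiple of $1/q_n$,
from (\ref{E1}) we obtain
\begin{equation}\label{E2}\textstyle
g(k)\geq\frac1{2q_n},\quad\mbox{for }1\leq k\leq 2^{q_n}.
\end{equation}
In particular, $\theta$ is irrational. For $k\in\omega$ let $f(k)=\sum_{j\in\omega,\;2^j\leq k}g(2^j)$.
The function $f$ is non-decreasing, $f(0)=0$, $f(1)=\theta$ and
\begin{equation}\label{E3}
f(k)\leq 1+\log_2k\quad\mbox{and}\quad f(2k)\leq f(k)+g(k),\quad\mbox{for }k\geq1.
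\end{equation}
Also, $f$ is unbounded because, by (\ref{E2}), for each $n$ the terms with $q_n<j\leq q_{n+1}$ add up to at least $1/4$.

Let $L=\{R_n:n\in\omega\}$ be a language in which $R_n$ has arity greater than $n+1$ and a positive integer {\it weight} $w_n$.
We consider only $L$-structures whose relations consist of injective tuples, we allow the empty structure,
and we identify subsets with substructures.
An {\it edge of index} $n$ is a pair $\langle n,\bar x\rangle$ such that $R_n(\bar x)$ holds. Its weight is $w_n$, and it
{\it lies in} (resp.\ {\it meets}) a set iff all (resp.\ some) entries of $\bar x$ belong to that set.
Only finitely many edges lie in a finite set. For finite $A$ and $B$ we put
$$
\delta(A)=\theta|A|-(\mbox{the total weight of the edges lying in }A)
$$
and $\delta(B/A)=\delta(A\cup B)-\delta(A)$. Replacing $\theta$ by $\theta_n$ we define $\delta_n(A)$ and $\delta_n(B/A)$.
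A union $B\cup C$ is the {\it free amalgam} $B\oplus_AC$ iff $B\cap C=A$ and each edge lying in $B\cup C$ lies in $B$ or in $C$.
By counting edges, for finite $B$ and $C$ we have
\begin{equation}\label{E4}
\delta(B/C)\leq\delta(B/B\cap C),\mbox{ with equality iff }B\cup C=B\oplus_{B\cap C}C,
\end{equation}
and the same holds for $\delta_n$. Since the weights are integers,
\begin{equation}\label{E5}
\delta(B/A)>0\;\Rightarrow\;\delta(B/A)\geq g(|B\setminus A|).
\end{equation}
A subset $C$ of an $L$-structure $D$ is {\it closed}, in notation $C\clo D$, iff $\delta(F)>\delta(F\cap C)$ for each finite
$F\subset D$ which is not contained in $C$. By (\ref{E4}), for a finite $C$ it is enough to check the sets $F\varsupsetneq C$.

\begin{fac}\rm\label{F3}
(a) If $C\clo D$ and $D'\subset D$, then $C\cap D'\clo D'$;

(b) The relation $\clo$ is transitive, and intersections and directed unions of closed sets are closed;

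(c) If $A\clo B$, then $C\clo B\oplus_AC$.
\end{fac}
\pf
(a) is evident. If $C\clo C'\clo D$ and $F\not\subset C$, then $\delta(F)\geq\delta(F\cap C')\geq\delta(F\cap C)$
and one of the inequalities is strict. Together with (a) this gives finite intersections,
and the rest of (b) follows since closedness is tested on finite sets.
In (c) we have $\delta(F)-\delta(F\cap C)=\delta(F\cap B)-\delta(F\cap A)$, by (\ref{E4}).
\epf
\noindent
So each set $S\subset D$ has a least closed superset $\cl(S)$, which is the union of the closures of the finite subsets of $S$.
Let $\K$ be the class of all $L$-structures in which $\delta(F)\geq f(|F|)$, for each finite subset $F$.
The empty set is closed in each member of $\K$, and the one-point structure belongs to $\K$.

\begin{lem}\rm\label{L1}
(a) If $B,C\in\K$, $A\clo B$ and $A\clo C$, then $B\oplus_AC\in\K$.

(b) If $D\in\K$ and $F\subset D$ is finite, then $|\cl(F)|$ has a finite bound depending only on $|F|$.
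If $F\subset F'\varsubsetneq\cl(F)$, then $\delta(\cl(F))<\delta(F')$.

(c) If $C\clo D\in\K$ and $F\subset D$ is finite, then the set $S=\cl(C\cup F)\setminus C$ is at most countable,
and at most countably many edges lie in $C\cup S$ and meet $S$.
\end{lem}
\pf
(a) Let $F$ be a finite subset of the amalgam, contained neither in $B$ nor in $C$. By symmetry we assume that
$|F\cap C|\leq|F\cap B|=k$. By (\ref{E4}), (\ref{E5}) and (\ref{E3}),
$$
\delta(F)=\delta(F\cap B)+\delta(F\cap C/F\cap A)\geq f(k)+g(k)\geq f(2k)\geq f(|F|).
$$

(b) A finite set $F'\supset F$ with $\delta(F')\leq\delta(F)$ satisfies $f(|F'|)\leq|F|$, so its size is bounded in terms of $|F|$.
A largest such set is closed, and hence contains $\cl(F)$.
For the second statement, among the sets between $F'$ and $\cl(F)$ take one with the least value of $\delta$.
As $\theta$ is irrational, sets of different sizes have different values of $\delta$. Thus the chosen set is closed in $\cl(F)$,
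so it is equal to $\cl(F)$, and the inequality is strict.

(c) Since $C$ is closed, for each finite $T\subset D\setminus C$ we have
\begin{equation}\label{E6}
\mbox{the edges lying in $C\cup T$ and meeting $T$ have total weight}\leq\theta|T|.
\end{equation}
So it is enough to prove that $|S|\leq\omega$. The set $S$ is the union of the finite sets $T=H\setminus C$, where
$H=\cl(C'\cup F)$ and $C'\in[C]^{<\omega}$. Suppose that infinitely many of these sets have the same size.
Then infinitely many of them form a $\Delta$-system with a root $T_0\supset F\setminus C$, and for its members
$|T\setminus T_0|$ is a fixed number $i\geq1$. For each member, (b) gives $\delta(H)<\delta((H\cap C)\cup T_0)$.
Hence the edges lying in $C\cup T$ and meeting $T\setminus T_0$ have total weight at least $\lceil\theta i\rceil>\theta i$.
Different members give different edges, so (\ref{E6}), applied to the union of $t$ members, yields
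$t\lceil\theta i\rceil\leq\theta|T_0|+t\theta i$. This is false for large $t$.
\epf
\noindent
Now let $\K'$ be either $\K$ or a class of expansions of members of $\K$ to a larger language, which is closed under isomorphisms and contains
a structure iff it contains all its finite substructures. Edges, $\delta$ and closed sets always refer to the $L$-reduct.
A countable structure $\M\in\K'$ with domain $M$ is {\it $\K'$-generic} iff, whenever $A\clo M$, $A\clo B\in\K'$ and $B$ is finite,
there is an embedding of $B$ into $\M$ over $A$ with closed image.

\begin{fac}\rm\label{F4}
(a) There is a $\K$-generic structure;

(b) Each isomorphism between finite closed subsets (possibly empty) of two $\K'$-generic structures extends to an isomorphism of these structures.
\end{fac}
This is Fra\"{\i}ss\'e's theorem for closed embeddings (see \cite{Wag} or \cite[Section 2]{EHN}).
For (a), the finite members of $\K$ have countably many isomorphism types and amalgamate over closed subsets,
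by Lemma \ref{L1}(a) and Fact \ref{F3}(c). Part (b) is the back-and-forth argument along finite closed sets.

\begin{te}\rm\label{T3}
Let $\M$ be a $\K'$-generic structure.

(a) If $\mathbb S$ is a canonical expansion of $\M$, then
$$
\PP(\mathbb S)=\{N\subset M: N\mbox{ is closed and $\K'$-generic}\}.
$$

(b) Let $\K'$ have finitely many isomorphism types of each finite size. Then $\M$ is $\omega$-categorical and
a monster model $\mon$ of its theory belongs to $\K'$. Each isomorphism between closed subsets of $\mon$ is elementary.
If $C\clo\mon$, $C\clo D\in\K'$ and $D$ is small, then $D$ embeds into $\mon$ over $C$ with closed image.

(c) If $\K'=\K$, then $\M$ is $\omega$-categorical and stable.
\end{te}
\pf
(a) By Fact \ref{F1}, a self-embedding of $\mathbb S$ maps finite closed sets onto closed sets. So its image is closed and, being isomorphic to $\M$, generic.
Conversely, if $N$ is closed and generic, then by Fact \ref{F4}(b) there is an isomorphism $h$ of $\M$ onto $N$.
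It maps each finite closed set onto a set closed in $N$, hence in $M$, and thus agrees on it with an automorphism of $\M$.
By Fact \ref{F1}, $h$ is a self-embedding of $\mathbb S$.

(b) By Lemma \ref{L1}(b) and Fact \ref{F4}(b) there are finitely many orbits on $k$-tuples, for each $k$.
So $\M$ is $\omega$-categorical and realizes all types of finite tuples, which gives $\mon\in\K'$.
If a finite set is not closed, this is witnessed by a set of bounded size; thus ``the entries of $\bar x$ form a closed set" is a first-order condition.
Consequently, in $\mon$, as in $\M$, isomorphisms between finite closed sets are elementary and the extension property from the definition of genericity holds.
An isomorphism between arbitrary closed sets is a directed union of isomorphisms between finite closed sets, so it is elementary.
Finally, if $D_0\clo D$ is finite, then $C\cap D_0$ is closed in $D_0$ and in $\mon$. So $D_0$ embeds into $\mon$ over $C\cap D_0$
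with closed image, and the last statement follows by compactness.

(c) Part (b) applies. If $C\clo\mon$ and $b$ is a finite tuple, then $\tp(b/C)$ is determined by the isomorphism type of
$\langle\cl(Cb),b\rangle$ over $C$. If $|C|\leq2^\omega$, then, by Lemma \ref{L1}(c), there are at most $2^\omega$ such isomorphism types.
\epf

\section{The stable structure $\X$}\label{S3}
We now choose the arities and the weights. A {\it request} is a pair $\langle A,B\rangle$, where $B\in\K$ is finite,
$A\clo B$ and $A\neq B$. If all edges of $B$ have index $<n$, this notion depends only on the arities and weights of the symbols $R_i$, $i<n$.

Let us fix a sequence which lists, infinitely many times, each pair $\langle A,B\rangle$ such that $A\subset B\in[\omega]^{<\omega}$ and
$B$ is equipped with a finite subset of $\omega\times B^{<\omega}$ (the intended set of edges).
Suppose that the arities and weights are defined below $n$.
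If the $n$-th term of the sequence is a request having only edges of index $<n$ and at most $n+1$ points, we denote it by
$\langle A_n,B_n\rangle$. Otherwise, let $A_n=\emptyset$ and let $B_n$ be a point. In the end,
\begin{equation}\label{E7}
\mbox{each request is isomorphic to $\langle A_n,B_n\rangle$, for infinitely many $n$.}
\end{equation}
Since $|B_n|\leq n+1\leq2^{q_n}$, by (\ref{E5}) and (\ref{E2}) we have $\delta(B_n/A_n)\geq\frac1{2q_n}$.
Using (\ref{E3}) we choose an integer $m_n>n+1$ such that
\begin{equation}\label{E8}\textstyle
\frac{m_n}{4q_n}>\max\{|B_n|+1,\;f(m_n|B_n|)\},
\end{equation}
and we define the positive integer
\begin{equation}\label{E9}\textstyle
w_n=\big\lfloor m_n\big(\delta(B_n/A_n)-\frac1{4q_n}\big)\big\rfloor .
\end{equation}
Let $E_n^-$ be the free amalgam over $A_n$ of $m_n$ copies $B_n^1,\dots,B_n^{m_n}$ of $B_n$, and let $\bar e_n$ be an enumeration of $E_n^-$.
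The arity of $R_n$ is $|E_n^-|$, which is at least $m_n$. Let $E_n$ be obtained from $E_n^-$ by adding the single edge $\langle n,\bar e_n\rangle$.
This completes the definition of $L$ and $\K$.

\begin{lem}\rm\label{L2}
For each $n\in\omega$ we have

(a) $E_n\in\K$ and $A_n\clo B_n^j\clo E_n$, for all $j$;

(b) $(w_n-|A_n|)/m_n>\delta_n(B_n/A_n)-1/q_n$.
\end{lem}
\pf
(a) By Lemma \ref{L1}(a) and Fact \ref{F3}, $E_n^-\in\K$ and $A_n\clo B_n^j\clo E_n^-$.
The new edge changes the value of $\delta$ only on the whole set, where, by (\ref{E9}) and (\ref{E8}),
$$\textstyle
\delta(E_n)=\delta(A_n)+m_n\delta(B_n/A_n)-w_n\geq\frac{m_n}{4q_n}>\max\{\delta(B_n),f(|E_n|)\}.
$$

(b) By (\ref{E9}) and (\ref{E8}) the left-hand side is greater than $\delta(B_n/A_n)-\frac1{2q_n}$ and,
by (\ref{E1}), $\delta(B_n/A_n)\geq\delta_n(B_n/A_n)-\frac1{2q_n}$.
\epf
\noindent
From now on $\M$ is the $\K$-generic structure and $\X$ is a canonical expansion of $\M$.
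By Fact \ref{F1} and Theorem \ref{T3}(c), $\X$ is ultrahomogeneous, $\omega$-categorical and stable.

An edge $\langle n,\bar x\rangle$ of an $L$-structure will be called a {\it flower} iff the map $\bar e_n\mapsto\bar x$ is an embedding of $E_n^-$
with respect to the symbols $R_i$, $i<n$. The image of $A_n$ is the {\it center} of the flower and the images of the sets $B_n^j$ are its {\it petals};
so each petal contains the center. A petal is too small to carry an edge of index $\geq n$. Hence it comes with a natural
$L$-isomorphism onto $B_n$, and these isomorphisms agree on the center.

\section{Expansions of $\X$ having the same copies}\label{S4}
\begin{te}\rm\label{T4}
For each countable ultrahomogeneous structure $\W$ with strong amalgamation there is an ultrahomogeneous expansion $\Y$ of $\X$
such that $\PP(\Y)=\PP(\X)$ and $\W$ is isomorphic to a reduct of $\Y$. If $\W$ is $\omega$-categorical, so is $\Y$.
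\end{te}
\pf
Let the language $L'$ of $\W$ be disjoint from that of $\X$. A {\it labelling} of a set is an $L'$-structure on it
whose finite substructures belong to $\Age\W$. A finite set has at most countably many labellings. So, by (\ref{E7}),
we can choose labellings $\lambda_n$ of $B_n$, $n\in\omega$, such that for each request $\langle A,B\rangle$ and each labelling $\lambda$ of $B$
\begin{equation}\label{E10}
\exists n\in\omega\;\;\langle A,B,\lambda\rangle\cong\langle A_n,B_n,\lambda_n\rangle .
\end{equation}
We say that a labelling of an $L$-structure {\it satisfies} a flower of index $n$ iff, under the natural isomorphisms,
it differs from $\lambda_n$ on the center or agrees with $\lambda_n$ on at least one petal.
By recursion, we call $n$ {\it active} iff $\lambda_n$ satisfies all flowers of $B_n$ having an active index (these indices are less than $n$).
A labelling is {\it good} iff it satisfies all flowers having an active index. Thus $n$ is active iff $\lambda_n$ is good.

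Whether an edge is a flower, and whether it is satisfied, depends only on the labelled substructure formed by its entries.
Hence a labelling is good iff it is good on all finite subsets, and
\begin{equation}\label{E11}
\mbox{a labelling of $B\oplus_AC$ is good iff it is good on $B$ and on $C$.}
\end{equation}
Let $\K^*$ be the class of all members of $\K$ expanded by good labellings.

A subset $U$ of a finite $L$-structure $D$ is {\it $n$-strong} iff $\delta_n(U)\leq\delta_n(V)$, whenever $U\subset V\subset D$.
Since $\theta<\theta_{n+1}<\theta_n$, a closed set is $n$-strong for all $n$, and an $n$-strong set is $k$-strong for all $k\leq n$.

\begin{cla}\rm\label{C1}
Let $D$ be a finite $L$-structure whose edges have indices $\leq n$, and let $U\subset D$ be $n$-strong.
Then each good labelling of $U$ extends to a good labelling of $D$.
\end{cla}
\pf
We use induction on the number of edges of $D$, for all $n$ simultaneously.
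If there are no edges, then all labellings are good, and an extension exists because $\W$ is infinite.
Otherwise, decreasing $n$ if necessary, we assume that $D$ has an edge $e$ of index $n$. Let $D^-$ be obtained from $D$ by deleting the edge $e$,
and let $d$ denote the function $\delta_n$ computed in $D^-$.
The set $U$ remains $n$-strong in $D^-$. Since $n$ is the largest index in $D$, the flowers of $D^-$ are exactly the flowers of $D$ other than $e$.
So we have to find an extension which is good for $D^-$ and which satisfies $e$, if $e$ is a flower and $n$ is active.

\vspace{1mm}
{\it Case 1:} $e$ lies in $U$, or $e$ is not a flower, or $n$ is not active.
Then any extension which is good for $D^-$ is good for $D$, and we apply the induction hypothesis.

\vspace{1mm}
{\it Case 2:} $e$ is a flower which does not lie in $U$, and $n$ is active.
Let $A$ be the center of $e$ and $P_1,\dots,P_m$ its petals, where $m=m_n$.
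Let $U'$ be a superset of $U\cup A$ with the least value of $d$. Then $U'$ is $n$-strong in $D^-$ and
\begin{equation}\label{E12}
d(U')\leq d(U\cup A)\leq d(U)+|A|.
\end{equation}
First we find a petal $P$ such that, in $D^-$,
\begin{equation}\label{E13}
U'\cup P=U'\oplus_AP\quad\mbox{and}\quad U'\cup P\mbox{ is $n$-strong}.
\end{equation}
For each $j$ let $V_j$ be a superset of $U'\cup P_j$ with the least value of $d$, and let $V=\bigcup_jV_j$.
The edge $e$ lies in $V$ but not in $U$, and $U$ is $n$-strong in $D$. So
$$
d(V)=\delta_n(V)+w_n\geq\delta_n(U)+w_n=d(U)+w_n,
$$
where $\delta_n$ is computed in $D$. By (\ref{E12}) we obtain $d(V/U')\geq w_n-|A|$.
On the other hand, if $V',V''\supset U'$, then $d(V'\cap V'')\geq d(U')$, and (\ref{E4}) gives
$d(V'\cup V''/U')\leq d(V'/U')+d(V''/U')$. Hence $d(V/U')\leq\sum_jd(V_j/U')$ and, by Lemma \ref{L2}(b), there is $j$ such that
$$
d(V_j/U')\geq(w_n-|A|)/m>\delta_n(B_n/A_n)-1/q_n .
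$$
The numbers $d(V_j/U')$ and $\delta_n(B_n/A_n)$ are integer multiples of $1/q_n$. Therefore, writing $P=P_j$, we have
$$
\delta_n(B_n/A_n)\leq d(V_j/U')\leq d(P/U')\leq d(P/P\cap U')\leq d(P/A)=\delta_n(B_n/A_n).
$$
Here the second inequality holds by the choice of $V_j$ and the third by (\ref{E4}). The fourth holds since $A\subset P\cap U'$, $A\clo P$ and
$\theta_n>\theta$, and it is strict unless $P\cap U'=A$.
So all four are equalities. The fourth gives $P\cap U'=A$ and the third gives $U'\cup P=U'\oplus_AP$.
The second gives $d(U'\cup P)=d(V_j)$, which means that $U'\cup P$ is $n$-strong. Thus (\ref{E13}) is proved.

By the induction hypothesis, applied to the substructure $U'$ of $D^-$, the given labelling extends to a good labelling $\lambda$ of $U'$.
If $\lambda$ differs from $\lambda_n$ on $A$, we extend it to a good labelling of $D^-$, by the induction hypothesis again, and $e$ is satisfied.
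Otherwise, by strong amalgamation, there is a labelling of $U'\cup P$ which extends $\lambda$ and agrees with $\lambda_n$ on $P$.
Since $n$ is active, this labelling is good, by (\ref{E11}) and (\ref{E13}). By (\ref{E13}) and the induction hypothesis it extends to a good labelling of $D^-$,
and the petal $P$ shows that $e$ is satisfied.
\epf

\begin{cla}\rm\label{C2}
A $\K$-generic structure, expanded by an arbitrary good labelling, is $\K^*$-generic.
\end{cla}
\pf
Let $N$ be such an expansion, and let $A\clo N$ and $A\clo B\in\K^*$, where $B$ is finite and $B\neq A$.
By (\ref{E10}) we can assume that $A=A_n$ and that $B$ is $B_n$ labelled by $\lambda_n$. Since $B\in\K^*$, the index $n$ is active.
By Lemma \ref{L2}(a) there is an $L$-embedding of $E_n$ into $N$ over $A$ with closed image.
It sends $\langle n,\bar e_n\rangle$ to a flower with center $A$, and on $A$ the labelling of $N$ agrees with $\lambda_n$.
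As this labelling is good, it agrees with $\lambda_n$ on some petal. That petal is isomorphic to $B$ over $A$ and, by Lemma \ref{L2}(a), closed in $N$.
\epf
\noindent
Let $\emptyset=F_0\subset F_1\subset\dots$ be finite closed sets whose union is $M$. Applying Claim \ref{C1} successively to the pairs $F_k\clo F_{k+1}$
we obtain a good labelling of $M$. Let $\M^*$ be the corresponding expansion of $\M$. By Claim \ref{C2} it is $\K^*$-generic.

\begin{cla}\rm\label{C3}
The $L'$-reduct of $\M^*$ is isomorphic to $\W$.
\end{cla}
\pf
The age of the reduct is contained in $\Age\W$, so it suffices to verify the one-point extension property.
Let $F\subset M$ be finite, let $x\notin M$, and let a labelling of $F\cup\{x\}$ extend the labelling of $F$. Put $A=\cl(F)$.
By strong amalgamation the labellings of $A$ and of $F\cup\{x\}$ extend to a labelling of $B=A\oplus_\emptyset\{x\}$.
By Lemma \ref{L1}(a), Fact \ref{F3}(c) and (\ref{E11}) we have $A\clo B\in\K^*$. So $B$ embeds into $\M^*$ over $A$.
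\epf
\noindent
The relations of $\X$ are invariant under $\Aut\M^*$, so there is a canonical expansion $\Y$ of $\M^*$ which includes them.
Thus $\Y$ is an ultrahomogeneous expansion of $\X$ having a reduct isomorphic to $\W$.
Each self-embedding of $\Y$ is a self-embedding of $\X$, so $\PP(\Y)\subset\PP(\X)$.
If $N\in\PP(\X)$, then $N$ is closed and $\K$-generic, by Theorem \ref{T3}(a). The labelling which $N$ inherits from $\M^*$ is good.
So $N$ is $\K^*$-generic by Claim \ref{C2}, and $N\in\PP(\Y)$ by Theorem \ref{T3}(a).

If $\W$ is $\omega$-categorical, then a finite set has finitely many labellings. By Theorem \ref{T3}(b) and Fact \ref{F1},
the structures $\M^*$ and $\Y$ are $\omega$-categorical and interdefinable.
\epf

\begin{rem}\rm\label{R1}
For an $\omega$-categorical $\W$ the equality of copies persists in all cardinalities. Namely, the class $\K^*$ is axiomatized by universal sentences.
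By Claim \ref{C2} and the L\"owenheim--Skolem theorem, these sentences together with the theory of $\M$ axiomatize the theory of $\M^*$.
So, given any model of that theory, an elementary substructure of its $L$-reduct is a closed submodel and, by Theorem \ref{T3}(b), an elementary submodel.
\end{rem}

\section{Stability, simplicity and NIP of $\Y$}\label{S5}
\begin{te}\rm\label{T5}
If $\W$ is $\omega$-categorical, then the structure $\Y$ constructed above is stable (resp.\ simple, NIP) iff $\W$ is.
\end{te}
\pf
The three properties pass to reducts, so we only prove that they pass from $\W$ to $\M^*$.
We work in a monster model $\mon$ of the theory of $\M^*$. Its $L'$-reduct is a monster model of the theory of $\W$,
and $\cl(C)\subset\acl(C)$, for each set $C$.

Given a small closed set $C$ and a finite tuple $b$, let $S=\cl(Cb)\setminus C$. By Lemma \ref{L1}(c), $|S|\leq\omega$ and there is an at most countable closed set
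$C_0\subset C$ such that $b$, and all edges which lie in $C\cup S$ and meet $S$, lie in $C_0\cup S$.
Any larger closed subset of $C$ has the last property too. So, by Fact \ref{F3}, for each closed $C'$ with $C_0\subset C'\subset C$,
\begin{equation}\label{E14}
C'\cup S=C'\oplus_{C_0}(C_0\cup S)\quad\mbox{and}\quad C'\cup S\clo\mon .
\end{equation}

\noindent{\bf Case I:} $\W$ is stable. Let $|C|\leq2^\omega$ and enumerate $S$. By Theorem \ref{T3}(b), $\tp(b/C)$ is determined by the position of $b$ in $C\cup S$,
the edges lying in $C\cup S$ and meeting $S$, and the $L'$-type of $S$ over $C$. For each of these there are at most $2^\omega$ possibilities.

\vspace{2mm}
\noindent{\bf Case II:} $\W$ is simple. Since $\cl\subset\acl$, it is enough to check Fact \ref{F2}(b) for closed sets $C$.
Enlarging $C_0$, we assume that the $L'$-type of $S$ over $C$ does not divide over $C_0$ in the theory of $\W$.
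Let $\langle C^i:i\in\omega\rangle$ be a $C_0$-indiscernible sequence in $\mon$ starting with $C$, and let $C^*=\cl(\bigcup_iC^i)$.
There is a tuple $S'$ such that each $C^iS'$ has the same $L'$-type as $CS$. In particular, $S'$ is disjoint from $\bigcup_iC^i$.

We regard $S'$ as a set of new points and define a structure on $D=C^*\cup S'$.
By strong amalgamation and compactness, the labellings of $C^*$ and of $\bigcup_iC^i\cup S'$ extend to a labelling of $D$.
As an $L$-structure, let $D=C^*\oplus_{C_0}(C_0\cup S')$, where $C_0\cup S'$ is a copy of $C_0\cup S$.
By Lemma \ref{L1}(a), Fact \ref{F3}(c) and (\ref{E11}) we have $C^*\clo D\in\K^*$. So, by Theorem \ref{T3}(b), we can assume that $D\clo\mon$.
Since $C^i\clo C^*$ and $D=C^*\oplus_{C^i}(C^i\cup S')$, each set $C^i\cup S'$ is closed. By (\ref{E14}) the natural map
$C\cup S\to C^i\cup S'$ is an isomorphism, and hence elementary. All these maps send $b$ to the same tuple $b'$.
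Thus $\tp(b/C)$ does not divide over $C_0$.

\vspace{2mm}
\noindent{\bf Case III:} $\W$ is NIP. Let $\langle a_i:i<\omega_1\rangle$ be an indiscernible sequence of finite tuples and let $C=\cl(\bigcup_ia_i)$.
The set $C_0$ is algebraic over a countable initial segment of the sequence. Discarding that segment (and keeping $C$, $S$ and $C_0$),
we assume that the sequence is indiscernible over $C_0$.
Let $C_i'=\cl(C_0a_i)$ and $H_i=\cl(a_ib)$. By (\ref{E14}) we have $H_i\subset C_i'\cup S$.

Suppose that $\sigma\in\Aut(\mon/C_0)$ and $\sigma(a_i)=a_j$. Let $\hat\sigma$ be equal to $\sigma$ on $C_i'$ and to the identity on $S$.
By (\ref{E14}), $\hat\sigma$ is an $L$-isomorphism between the closed sets $C_i'\cup S$ and $C_j'\cup S$. It fixes $b$, so it maps $H_i$ onto $H_j$.
Hence the finite set $S_0=H_i\cap S$ does not depend on $i$, and $\sigma[H_i\cap C]=H_j\cap C$. Let $c_0$ enumerate $H_0\cap C$ and let
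$$
u_i=\{\sigma(c_0):\sigma\in\Aut(\mon/C_0)\;\land\;\sigma(a_0)=a_i\}.
$$
Then $u_i$ is a non-empty finite set of enumerations of $H_i\cap C$, and $\langle u_i:i<\omega_1\rangle$ is an indiscernible sequence of imaginaries
of the $L'$-reduct. Since $\W$ is NIP, the $L'$-type of $u_i$ over $S_0$ is eventually constant.
So for all large $i$ and $j$ there are $c\in u_i$ and $c'\in u_j$ having the same $L'$-type over $S_0$.
Take $\sigma\in\Aut(\mon/C_0)$ such that $\sigma(a_ic)=a_jc'$. Then $\hat\sigma$ maps the closed set $H_i$ onto the closed set $H_j$ and preserves both $L$ and $L'$ there.
By Theorem \ref{T3}(b), $\tp(a_ib)=\tp(a_jb)$.
\epf

\section{Projections of $\PP(\X)$ and subgroups of $\Aut\X$}\label{S6}
For a countable ultrahomogeneous structure $\V$ with domain $V$, let $\V\times\omega$ be the structure on $V\times\omega$
whose relations are the inverse images, under the first projection, of the relations of $\V$ and of equality. The last one is an equivalence relation $\sim$.
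This structure is ultrahomogeneous, and it is $\omega$-categorical if $\V$ is.
The members of its age are the structures induced in the same way on finite sets by maps into $V$.
Two such maps which induce the same structure on the common part of their domains can be made to agree there by an automorphism of $\V$.
So $\V\times\omega$ has strong amalgamation.

We apply the construction of Section \ref{S4} to $\W=\V\times\omega$. By Claim \ref{C3}, the labelling of $\M^*$ is induced by a surjection $\pi:M\to V$.

\begin{lem}\rm\label{L3}
Let $N\in\PP(\X)$, $A\clo N$ and $A\clo B\in\K$, where $B$ is finite. Let $\tau:B\to\pi[N]$ extend $\pi|A$ and induce a good labelling of $B$.
Then there is an $L$-embedding $h:B\to N$ over $A$, with closed image, such that $\pi\circ h=\tau$.
\end{lem}
\pf
Take a finite $A'\clo N$ such that $A\subset A'$ and $\tau[B]\subset\pi[A']$. We can assume that $A'\cap B=A$.
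The structure $A'\oplus_AB$, labelled by means of $(\pi|A')\cup\tau$, belongs to $\K^*$, and both $A'$ and $B$ are closed in it.
By Claim \ref{C2} it has an embedding $h$ into $N$ over $A'$ with closed image.
For $x\in B$ choose $y\in A'$ such that $\pi(y)=\tau(x)$. Then $x\sim y$, so $h(x)\sim y$, that is $\pi(h(x))=\tau(x)$.
\epf

\noindent{\bf Proof of Theorem \ref{T2}.}
(a) Let $\Pi(N)=\pi[N]$. Since each $N\in\PP(\X)$ is isomorphic to $\M^*$, its quotient by $\sim$ is isomorphic to $\V$.
So $\Pi$ is an order-preserving map into $\PP(\V)$. Let $\gamma$ be an embedding of $\V$ into $\Pi(N)$.
The maps $\gamma\circ\pi$ and $\pi$ induce the same labelling of $M$. So, applying Lemma \ref{L3} along the chain $F_0\subset F_1\subset\dots$,
we obtain an $L$-embedding $h:M\to N$ with closed image such that $\pi\circ h=\gamma\circ\pi$.
Then $N'=h[M]\in\PP(\X)$, $N'\subset N$ and $\Pi(N')=\gamma[V]$. Taking $N=M$ we see that $\Pi$ is onto.

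(b) Let $G=\Aut\X=\Aut\M$ and let $H$ be its closed subgroup $\Aut\M^*$.
The action of $H$ on the $\sim$-classes gives a continuous homomorphism $H\to\Aut\V$.
For $\gamma\in\Aut\V$, a back-and-forth application of Lemma \ref{L3}, with $\gamma$ and $\gamma^{-1}$, gives $h\in G$ such that $\pi\circ h=\gamma\circ\pi$,
and then $h\in H$. So the homomorphism is onto and, since the groups are Polish, open.

Let $\Omega$ be the space of all good labellings of $M$. It is the inverse limit of the finite sets of good labellings of the sets $F_k$.
Hence it is compact, and $G$ acts on it continuously.
By Claim \ref{C2} and Fact \ref{F4}(b), if two members of $\Omega$ agree on $F_k$, then one is mapped onto the other by an element of $G$ fixing $F_k$ pointwise.
For $k=0$ this says that the action is transitive, and for arbitrary $k$ that the orbit maps $G\to\Omega$ are open.
Since $H$ is the stabilizer of a point of $\Omega$, the space $G/H$ is homeomorphic to $\Omega$.
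\epf

\begin{rem}\rm\label{R2}
The poset of copies does not detect stability among $\omega$-categorical structures with strong amalgamation either.
The copies of $\V\times\omega$ are the sets $\bigcup_{v\in V'}\{v\}\times I_v$, where $V'\in\PP(\V)$ and $I_v\in[\omega]^\omega$.
So, for $\X$ and $\Y$ as in Theorem \ref{T1}, we have $\PP(\X\times\omega)=\PP(\Y\times\omega)$.
The structure $\X\times\omega$ is stable, being interpretable in the disjoint union of $\X$ and a pure set, while $\Y\times\omega$ interprets $\W$.

The language of $\X$ is infinite, and our results make no assertion about pairs of structures which are both ultrahomogeneous in finite relational languages.
\end{rem}

\end{document}
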